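\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb F}
\newcommand{\z}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\base}{\mathfrak B}
\newcommand{\Her}{\mathcal H}
\newcommand{\Gol}{\mathcal G}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

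\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of completely transitive codes]{Classification of the Completely Transitive Codes\\ with Minimum Distance at least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code in a Hamming graph is \emph{completely transitive} if its automorphism group is transitive on the vertices at each given distance from the code. Such codes with minimum distance at least $5$ have so far been classified only under extra assumptions on the group or the alphabet. We classify them with no further assumption. Up to equivalence they are the binary repetition codes, a family of binary codes arising from Hermitian forms over $\F_4$, and eighteen further binary and ternary codes.
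\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Delsarte's completely regular codes \cite{Del} include the perfect codes and are closely tied to distance regular graphs; see \cite{BRZ,BCN}. Their algebraic counterparts are the completely transitive codes, defined by Sol\'e \cite{Sole} for binary linear codes and by Giudici and Praeger \cite{GiuP} in general. Borges, Rif\`a and Zinoviev \cite{BRZ01} showed that a binary linear example has minimum distance $\delta\leq8$ unless it is a repetition code. Gillespie, Giudici and Praeger \cite{GGP} began the classification of all examples with $\delta\geq5$. They proved that only the binary repetition code admits a completely transitive group which is faithful on entries.

Subsequent work has mostly concerned the larger class of $2$-neighbour transitive codes \cite{GGHP,GH,GHP,HP}. In particular, Hawtin \cite{Haw} showed that the group induced on the alphabet lies in $\AGaL(1,q)$. The strongest classification to date is that of Bailey and Hawtin \cite{BH}, who found the thirteen binary codes with $\delta\geq5$ belonging to a certain list of almost simple groups. The binary codes with affine, projective or symplectic groups were left open \cite[Problem 5.5.26]{HPs}, as were the codes over larger alphabets. We settle all of these cases.

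Below, $(m,|C|,\delta;\rho)$ records the length, size, minimum distance and covering radius of a code $C$, and we write $[m,k,\delta;\rho]$ if $C$ is linear of dimension $k$. The code $\Her_n$ is defined in Example \ref{exher}.

\begin{theorem}\label{main}
Let $C$ be a code in $H(m,q)$ with $|C|\geq2$ and minimum distance $\delta\geq5$. Then $C$ is completely transitive if and only if it is equivalent to
\begin{itemize}
\item[(i)] the binary repetition code $\Rep(m,2)$;
\item[(ii)] the binary $[m,m-n^2,5;n]$ code $\Her_n$, where $m=(4^n-1)/3$ and $n\geq3$; or
\item[(iii)] one of the eighteen codes in Table \ref{codes}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{rcll}
\hline\hline
Line&$q$&Code&Parameters\\
\hline
1&2&Hadamard code of length $12$&$(12,24,6;4)$\\
2&2&line 1, punctured&$(11,24,5;3)$\\
3&2&Nordstrom--Robinson code&$(16,256,6;4)$\\
4&2&line 3, punctured&$(15,256,5;3)$\\
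5&2&extended Golay code $\Gol_{24}$&$[24,12,8;4]$\\
6&2&Golay code $\Gol_{23}$&$[23,12,7;3]$\\
7&2&even weight subcode of $\Gol_{23}$&$[23,11,8;7]$\\
8&2&$\Gol_{23}$, punctured&$[22,12,6;3]$\\
9&2&even weight subcode of line 8&$[22,11,6;7]$\\
10&2&$\Gol_{23}$, shortened&$[22,11,7;6]$\\
11&2&the span $\mathcal L$ of the lines of $\PG(2,4)$&$[21,10,5;6]$\\
12&2&union of two cosets of $\mathcal L$ in $\Her_3$&$[21,11,5;6]$\\
13&2&union of three cosets of $\mathcal L$ in $\Her_3$&$(21,3072,5;6)$\\
\hline
14&3&extended Golay code $\Gol_{12}$&$[12,6,6;3]$\\
15&3&Golay code $\Gol_{11}$&$[11,6,5;2]$\\
16&3&$\Gol_{11}^\perp$&$[11,5,6;5]$\\
17&3&$\Gol_{11}\setminus\Gol_{11}^\perp$&$(11,486,5;5)$\\
18&3&$\Gol_{11}$, shortened&$[10,5,5;4]$\\
\hline
\end{tabular}
\caption{The sporadic completely transitive codes with $\delta\geq5$}\label{codes}
\end{table}

\begin{corollary}\label{cor}
If a completely transitive code has minimum distance $\delta\geq5$, then $q\leq3$. If $\delta\geq9$, then it is equivalent to a binary repetition code.
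\end{corollary}

The first assertion fails for $\delta=4$, as is shown by the codes whose parity check columns are the points of an elliptic quadric in $\PG(3,q)$. We claim no novelty for the codes themselves. The coset graphs of the linear ones are known distance regular graphs \cite[Sec. 11.3]{BCN}, that of $\Her_n$ being a Hermitian forms graph. What is new is that the list is complete. The proof uses the results of \cite{BH,GGP,GHP,Haw} stated in Section \ref{known} and the classification of finite $2$-transitive groups. It needs no computer calculations.

Section \ref{prelim} contains two general lemmas and the results we quote, and Section \ref{examples} describes the examples. In Section \ref{basic} we attach a module and a $2$-homogeneous group $G$ to a completely transitive code, and dispose of the basic cases. Sections \ref{affine} and \ref{almost} treat $G$ of affine and of almost simple type respectively, and Theorem \ref{main} is proved in Section \ref{proof}.

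\section{Definitions and Preliminaries}\label{prelim}

\subsection{Codes in Hamming graphs}
The vertices of $\Gamma=H(m,q)$ are the $m$-tuples over an alphabet of size $q$, indexed by the set $M=\{1,\ldots,m\}$ of \emph{entries}. We write $\Diff(\alpha,\beta)$ for the set of entries in which $\alpha$ and $\beta$ differ. Its size is the distance $d(\alpha,\beta)$, and $\Gamma_i(\alpha)$ is the set of vertices at distance $i$ from $\alpha$. We have $\Aut(\Gamma)=\base\rtimes S_m$ with $\base\cong S_q^m$. Two codes are \emph{equivalent} if they lie in the same $\Aut(\Gamma)$-orbit, and $\Aut(C)$ is the stabiliser of $C$.

Let $C_i$ be the set of vertices at distance $i$ from $C$, for $0\leq i\leq\rho$. The code $C$ is \emph{$X$-completely transitive} if each $C_i$ is an orbit of $X\leq\Aut(\Gamma)$, and \emph{completely transitive} if this holds for $X=\Aut(C)$. Each vertex of $C_i$ then has a constant number $c_i$ of neighbours in $C_{i-1}$ and $b_i$ in $C_{i+1}$. If also $\delta\geq5$ and $\alpha\in C$, then $X_\alpha$ is transitive on $\Gamma_1(\alpha)$ and on $\Gamma_2(\alpha)$ \cite[Prop. 2.5]{GGHP}.

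The monotonicity in the next lemma goes back to Koolen \cite{Koo}. The bound is modelled on one of van Bon for affine distance transitive graphs (see \cite{vB}), and improves the bound $q^m\leq(m+1)|X|$ of \cite{GGP}.

\begin{lemma}\label{bound}
Let $C$ be $X$-completely transitive. Then $c_i<c_{i+1}$ and $b_i>b_{i+1}$ for $0\leq i<\rho$, and $q^m<4|X|$.
\end{lemma}

\begin{proof}
Let $\nu\in C_i$ and $\nu'\in C_{i+1}$ differ only in entry $j$. A neighbour of $\nu$ in $C_{i-1}$ arises by changing an entry other than $j$. The same change applied to $\nu'$ gives a neighbour of $\nu'$ in $C_i\setminus\{\nu\}$. Thus $c_i<c_{i+1}$, and similarly $b_i>b_{i+1}$.

The numbers $h_i=|X|/|C_i|$ are positive integers, and the ratios $h_{i+1}/h_i=c_{i+1}/b_i$ increase strictly. So the sequence $(h_i)$ splits into a strictly decreasing run followed by a strictly increasing run. Write either run in increasing order as $g_0<g_1<\cdots$. Its successive ratios, and hence its successive differences, increase. If $g_0=1$ then $g_j\geq2^j$, and otherwise $g_j\geq2+\binom{j+1}{2}$. In both cases $\sum1/g_j<2$. Hence $q^m=|X|\sum1/h_i<4|X|$.
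\end{proof}

The following is an analogue of Smith's theorem that an imprimitive distance transitive graph is bipartite or antipodal.

\begin{lemma}\label{over}
Let $C$ be $X$-completely transitive with $\delta\geq5$, let $X\leq Y\leq\Aut(\Gamma)$, and let $D$ be the $Y$-orbit containing $C$. Then one of the following holds.
\begin{itemize}
\item[(i)] $D$ is the whole vertex set, or $q=2$ and $D$ is a bipartite half of $\Gamma$.
\item[(ii)] $D=C$.
\item[(iii)] $\rho\geq3$, $D=C\cup C_\rho$, and $D$ is $Y$-completely transitive with $D_i=C_i\cup C_{\rho-i}$ for $0\leq i\leq\lfloor\rho/2\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $D$ is a union of some of the $C_i$. Suppose $D\neq C$, and let $t>0$ be least with $C_t\subseteq D$. If $t=1$ then, by transitivity, $D$ is closed under adjacency. If $t=2$ then $D$ contains no edge but contains $\Gamma_2(\alpha)$ for all $\alpha\in D$. This forces $q=2$ and $D$ to be a bipartite half.

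If $t\geq3$ then $D$ has minimum distance at least $3$. Were $t<\rho$, a vertex of $C_{t+1}$ would have $c_{t+1}\geq2$ neighbours in $D$, which is impossible. So $D=C\cup C_\rho$. A vertex of $C_j$ has distance $\rho-j$ from $C_\rho$, so the sets $D_i$ are as stated. Finally, any $\nu\in D_i$ is mapped into $C_i$ by an element of $Y$ which takes a nearest vertex of $D$ into $C$. Thus $D_i$ is a $Y$-orbit.
\end{proof}

\subsection{Known results}\label{known}

\begin{theorem}\label{alphabet}
Let $C$ be completely transitive with $|C|\geq2$ and $\delta\geq5$, and let $X=\Aut(C)$.
\begin{itemize}
\item[(a)] {\rm\cite[Thm. 1.1]{GGP}} $X\cap\base\neq1$.
\item[(b)] {\rm\cite[Thm. 1.2]{Haw}} $q$ is a prime power, and the stabiliser in $X$ of an entry induces a $2$-transitive subgroup of $\AGaL(1,q)$ on the alphabet.
\item[(c)] {\rm\cite[Lem. 2.15]{GGHP}} If $\delta=m$ then $C$ is equivalent to $\Rep(m,2)$.
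\end{itemize}
\end{theorem}

\begin{theorem}\label{binaryknown}
Let $C$ be as in Theorem \ref{alphabet}, with $q=2$ and $\z\in C$.
\begin{itemize}
\item[(a)] {\rm\cite[Thm. 1.1]{GHP}} If $|X\cap\base|=2$ then $C$ is equivalent to $\Rep(m,2)$ or to the code in line $1$ or $2$ of Table \ref{codes}.
\item[(b)] {\rm\cite[Thm. 1.3]{BH}} Suppose $|C|>2$ and $\soc(X_\z)$, in its natural $2$-transitive action, is one of $\PSL(3,4)$, $M_{22}$, $M_{23}$, $M_{24}$, $HS$, $Co_3$, $\PSU(3,r)$ with $r$ odd, $\Ree(r)'$ with $r\geq3$, or $\PSL(2,r)$ with $23\leq r\equiv\pm1\pmod8$; or suppose $\soc(X_\z)=A_7$ with $m=15$. Then $C$ is equivalent to $\Her_3$ or to a code in one of the lines $1$, $2$, $4$--$13$ of Table \ref{codes}. These thirteen codes are completely transitive.
\end{itemize}
\end{theorem}

We use the standard bounds on codes, and the basic properties and uniqueness of the Golay codes, from \cite{MS}. A perfect code with $\delta=5$ over an alphabet of prime power size has $(m,q)=(5,2)$ or $(11,3)$ \cite{Tie}.

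\subsection{Groups and modules}\label{groups}
We use the lists of $2$-transitive groups \cite{Cam} and of transitive linear groups \cite[App. 1]{Lie}. A $2$-homogeneous group which is not $2$-transitive is a subgroup of odd order of $\AGaL(1,m)$ with $m\equiv3\pmod4$ \cite{Kan}. Facts about individual simple groups are taken from \cite{Atlas,JLPW,KL}. The next lemma is read off from the inclusions between primitive groups \cite{LPS,Pra}.

\begin{lemma}\label{incl}
Let $G_0\leq G\leq S_m$ be $2$-homogeneous, with $m\geq6$, $A_m\not\leq G$ and $\soc(G)\not\leq G_0$. Then $(m,\soc(G))$ is one of $(7,\PSL(3,2))$, $(8,2^3)$, $(11,\PSL(2,11))$, $(11,M_{11})$, $(12,M_{11})$, $(12,M_{12})$, $(15,A_8)$, $(23,M_{23})$, $(24,M_{24})$, $(28,\Sp(6,2))$. In the last four cases $\soc(G_0)$ is, respectively, $A_7$; cyclic; $\PSL(2,23)$; and $\PSU(3,3)$ or $\Ree(3)'$.
\end{lemma}

For $q=2$ let $E$ be the even weight code. The \emph{heart} of the permutation module $\F_2^m$ is $E/(E\cap\langle\one\rangle)$. By \cite{Mor}, the heart is irreducible for $A_m$ with $m\geq5$, for $\PSL(2,r)$ with $r$ even or $r\equiv\pm3\pmod8$, for $\PSU(3,r)$ with $r$ even, and for $\Sz(r)$. It is also irreducible for all $2$-homogeneous groups of degree $11$ or $12$, since $2$ has order $10$ modulo $11$.

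Let $B$ be a Borel subgroup of $\SL(n,r)$, $\SU(3,r)$, $\Sz(r)$ or $\Ree(r)$, where $r$ is a power of $p$. The \emph{Curtis--Richen theorem} \cite{Cur} states that, in an irreducible module over $\overline{\F}_p$, the fixed space of $O_p(B)$ is a line, and that the module is determined by the stabiliser of this line and the character of $B$ on it.

\section{The Examples}\label{examples}

\begin{example}\label{exher}
Let $M$ be the point set of $\PG(n-1,4)$, where $n\geq3$, and identify vectors of $\F_2^M$ with subsets of $M$. The rule $\langle v\rangle\mapsto v\bar v^{T}$ extends to a linear map from $\F_2^M$ onto the $n^2$-dimensional $\F_2$-space of Hermitian $n\times n$ matrices over $\F_4$. Its kernel is $\Her_n$.

The Hermitian matrices of rank $i$ form one orbit of $\GL(n,4)$, and each is a sum of $i$, and no fewer, of rank $1$. So $\Her_n$ is completely transitive with $\rho=n$. The sum of the matrices of two distinct points has rank $2$, and its column space is the line joining them. Hence a non-zero codeword of weight at most $4$ would be collinear. The only non-zero codeword contained in a line is the line itself, so $\delta=5$.
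\end{example}

\begin{lemma}\label{gen}
The code $\Her_n$ is spanned by codewords of weight at most $7$.
\end{lemma}

\begin{proof}
If $a,b,c$ are independent vectors, then the seven points spanned by $a$, $b$, $c$, $a+b$, $a+c$, $b+c$, $a+b+c$ form a codeword. Modulo these codewords, a point with three or more non-zero coordinates is a sum of points with fewer. Using the lines as well, every point is congruent to a sum of the $n^2$ points $\langle e_i\rangle$, $\langle e_i+e_j\rangle$, $\langle e_i+\omega e_j\rangle$, where $i<j$ and $\omega$ generates $\F_4^*$. So these codewords span a subspace of codimension at most $n^2$.
\end{proof}

\begin{example}\label{exter}
We show that the codes in lines 16--18 are completely transitive. A monomial group preserving a linear code $C$ has equally many orbits on the cosets of $C$ and on $C^\perp$, by Brauer's permutation lemma. So it suffices to find such a group with at most $\rho$ orbits on $C^\perp\setminus\{\z\}$.

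The words of $\Gol_{12}$ of weight $6$ or $9$ are determined up to sign by their supports, which are the hexads of $S(5,6,12)$ and all the $9$-sets. Fix entries $x\neq y$. The stabiliser of $x$ in $2.M_{12}$ has five orbits on non-zero codewords: those of weight $6$ or $9$, separated according to whether they vanish at $x$, and those of weight $12$. The stabiliser of $x$ and $y$ has four orbits on the non-zero codewords vanishing at $y$, separated in the same way.

These are the orbits on the duals of the codes in lines 16 and 18. A word of $\Gol_{12}$ which is non-zero at $x$ shows that the covering radii are at least $5$ and $4$ respectively. So both codes are completely transitive. For $C=\Gol_{11}^\perp$, the orbit $C_5$ contains the invariant set $\Gol_{11}\setminus C$ and therefore equals it. This code has the same distance partition as $C$, in reverse order, which gives line 17.
\end{example}

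\section{Basic Cases}\label{basic}

From now on $C$ is completely transitive with $|C|\geq2$ and $\delta\geq5$, and $X=\Aut(C)$. By Theorem \ref{alphabet}(b) and the embedding theorem of \cite{PS}, we may assume that $q=p^d$, that the vertex set is
\[V=\F_q^m=Q_1\oplus\cdots\oplus Q_m,\]
that $X\leq\AGaL(1,q)\wr S_m$, and that $\z\in C$. We fix the following notation.
\begin{itemize}
\item $W=\{w\in V: C+w=C\}$, identified with the group of translations in $X$.
\item $L\cong X/W$ is the group of linear parts of elements of $X$, so $X_\z\leq L$.
\item $Z$ is the kernel of $L$ on $M$, and $G=L/Z\leq S_m$.
\item $\Omega$ is the set of vectors of weight $1$.
\end{itemize}
A \emph{submodule} is an $L$-invariant $\F_p$-subspace of $V$. Numerical subscripts on groups denote pointwise stabilisers of entries. Both $X_\z$ and $L$ are transitive on $\Omega$ and on the vectors of weight $2$, so they are $2$-homogeneous on $M$. If $q=2$ then $L=G$ acts by permuting entries.

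The set $W$ is a submodule contained in $C$, and $W=C$ if $C$ is closed under addition. Moreover $W\neq0$. Indeed, the non-trivial soluble group $X\cap\base$ contains an abelian minimal normal subgroup of $X$. This induces on each $Q_i$ an abelian normal subgroup of a $2$-transitive group, so it consists of translations (compare \cite[Prop. 3.5]{HP}). Part (ii) below adapts \cite[Lem. 3.1]{Haw}.

\begin{lemma}\label{struct}
\begin{itemize}
\item[(i)] $|C|=|W|\,|L:X_\z|$ and $|V:W|<4|L|$.
\item[(ii)] $Z$ is semiregular on $\Omega$. Hence $|L|\leq(q-1)|G|$, and $q-1$ divides $2|G_{1,2}|$.
\item[(iii)] If $N\unlhd L$ is transitive on $M$, then it is transitive on $\Omega$. If also $q\geq3$, then $V$ has no non-zero $N$-fixed vector and no non-zero quotient on which $N$ acts trivially.
\item[(iv)] The image of the centraliser $C_L(Z)$ in $G$ contains $\soc(G)$.
\item[(v)] If $N\unlhd L$ and $N\leq X_\z$, then $\alpha^g-\alpha\in W$ for all $\alpha\in C$ and $g\in N$.
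\item[(vi)] Let $W'\supseteq C$ be a submodule other than $V$ and, when $q=2$, other than $E$. Then either $W'=C$, or $\rho\geq3$ and $W'=C\cup C_\rho$ has covering radius $\lfloor\rho/2\rfloor$. In both cases $L$ is transitive on the cosets of $W'$ of any given minimum weight.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $|X|=|W||L|$ and Lemma \ref{bound}.

(ii) Let $z\in Z$ fix $a\in\Omega$, and let $b\in\Omega$ lie in a different entry. By transitivity on weight $2$ vectors, some $w\in W$ of minimum weight has components $a$ and $b$. The support of $w^z-w\in W$ is smaller than that of $w$, so $w^z=w$ and $z$ fixes $b$. Repeating the argument with $b$ gives $z=1$. The rest follows as $(q-1)^2$ divides $2|L_{1,2}|$.

(iii) Each $N$-orbit on $\Omega$ meets every $Q_i$. So the weight $2$ vectors whose two components lie in the same $N$-orbit form a non-empty $L$-invariant set, which must contain all weight $2$ vectors. Thus $N$ is transitive on $\Omega$. Let $q\geq3$. The non-zero components of a fixed vector form a proper $N$-invariant subset of $\Omega$, so there are none. In a trivial quotient, distinct non-zero $a,b\in Q_1$ have the same image, so $a-b$, and hence all of $\Omega$, maps to zero.

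(iv) Let $J$ be the kernel of $L_1$ on $Q_1$. Then $J\neq1$, since $|L_1|\geq(m-1)(q-1)^2/2>|\GaL(1,q)|$. By (ii), $J\cap Z=1$, so $J$ centralises $Z$. Thus $C_L(Z)$ has non-trivial image in $G$, and $\soc(G)$ is the unique minimal normal subgroup of $G$.

(v) The group $WN$ is normal in $X$ and has $W$ as an orbit. So its orbits on $C$ all have size $|W|$, and are cosets of $W$.

For (vi), apply Lemma \ref{over} with $Y=W'\rtimes L$.
\end{proof}

\begin{lemma}\label{endo}
Let $q\geq3$.
\begin{itemize}
\item[(i)] Suppose there is a non-zero $\F_pL_{i,j}$-homomorphism $Q_i\to Q_j$ for some $i\neq j$. Then $q=3$ and every involution of $L$ lies in $Z$. This applies whenever $V$ has a non-zero singular endomorphism commuting with $L$.
\item[(ii)] If $q=3$, then every symmetric matrix commuting with $L$ is scalar.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The graph of the homomorphism contains a non-empty $L_{i,j}$-invariant set $\Delta$ of at most $q-1$ vectors of weight $2$. The stabiliser of $\{i,j\}$ is transitive on the $(q-1)^2$ vectors with that support, and contains $L_{i,j}$ with index at most $2$. So $q=3$, and $\Delta=\{\pm(e_i+\epsilon e_j)\}$ is not preserved by any element interchanging $i$ and $j$. An involution interchanging $i$ and $j$ would preserve $\Delta$. By $2$-homogeneity, no involution moves an entry.

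An endomorphism commuting with $L$ and preserving each $Q_i$ is zero or invertible, since $L$ is transitive on $\Omega$. Any other has a non-zero component $Q_i\to Q_j$.

(ii) Here $L$ consists of orthogonal matrices, so it preserves the quadratic form of such a matrix $A$. This form takes the same value on $e_i+e_j$ and $e_i-e_j$. So $A$ is diagonal, and hence scalar.
\end{proof}

\begin{proposition}\label{binred}
Let $q=2$, and suppose $C$ is not equivalent to a code in Theorem \ref{main}. Then $|W|>2$, $m\geq11$ and $\soc(G)\leq X_\z$. Moreover $\soc(G)$ is elementary abelian, or $\PSL(n,r)$ with $n\geq3$ acting on points, or $\Sp(2n,2)$ with $n\geq3$.
\end{proposition}

\begin{proof}
By Theorem \ref{binaryknown}(a), $|W|>2$. The orbit of a non-constant word of $W$ is a $2$-design, so $|W|>m$ by Fisher's inequality. The Griesmer bound now gives $\dim W\geq4$ and $m\geq11$. As $3\leq\dim(W\cap E)\leq m-4$, the heart is reducible for $G$ and for $X_\z$. By Section \ref{groups} and Theorem \ref{binaryknown}(b), we have $A_m\not\leq G$ and $m\neq11,12$, and $\soc(X_\z)$ is one of the groups in the statement or $\PSL(2,17)$.

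By Lemma \ref{incl}, $\soc(G)\leq X_\z$ unless $G=M_{23}$ and $|X_\z|=253$. In that case $|W|\geq2^{11}$, so $|C|\geq2^{11}\cdot40320>2^{23}$, which is absurd.

Finally suppose $\soc(G)=\PSL(2,17)$. Then $|L:X_\z|\leq2$, so $C$ is linear and $C=W$. Puncture $C$ at the entry fixed by an element of order $17$. The result is a cyclic code of dimension at least $4$ and minimum distance at least $4$, so it is a $[17,9,5]$ quadratic residue code or its even weight subcode. The deleted entry is a non-zero invariant functional on this code, which rules out the subcode. By transitivity $\delta=6$, and the $34$ words of weight $5$ in the punctured code show that $C$ has $102$ words of weight $6$. These must form a $3$-design, because $C_3$ is an orbit containing all vectors of weight $3$. But $\binom{18}{3}$ does not divide $102\binom63$.
\end{proof}

Together with Theorem \ref{alphabet}(c), this allows us to work under the following hypothesis.

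\begin{hypothesis}\label{hyp}
The notation is as above, $m\geq6$, and if $q=2$ then the conclusions of Proposition \ref{binred} hold.
\end{hypothesis}

\section{$G$ is of Affine Type}\label{affine}

In this section Hypothesis \ref{hyp} holds and $N=\soc(G)$ is elementary abelian of order $m=r^n$, with $r$ prime.

\begin{proposition}\label{affq}
We have $q=2$.
\end{proposition}

\begin{proof}
Suppose $q\geq3$. The preimage of $N$ in $C_L(Z)$ is nilpotent, and maps onto $N$ by Lemma \ref{struct}(iv). Its Sylow $r$-subgroup $R$ is normal in $L$, so it is transitive on $\Omega$ by Lemma \ref{struct}(iii). Hence $R$ is regular on $\Omega$, and $Z$ is central in $R$ and cyclic of order $q-1$. In particular $r\neq p$, and we may regard $Z$ as the group of $\F_q$-scalars.

Fix a non-zero $e\in Q_1$. Its stabiliser $L_e$ is isomorphic to $G_1$ and acts on $R$ by conjugation. Transitivity on the weight $2$ vectors $e+e^x$, for $x\in R\setminus Z$, means that
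\begin{equation}\label{conj}
\text{if $x,y\in R\setminus Z$, then $x$ is $L_e$-conjugate to $y$ or to $y^{-1}$.}
\end{equation}
If $r=2$ then $R\setminus Z$ contains an involution, for otherwise $R$ is cyclic or generalised quaternion and $m\leq4$. By (\ref{conj}), all elements of $R\setminus Z$ are then involutions, and so $R$ is abelian.

Suppose $R$ is abelian. Then $V$, being induced from a linear character of $Z$, is a semisimple multiplicity-free $\F_qR$-module. So $W$ has a unique $R$-invariant complement, and the projection onto $W$ commutes with $L$. By Lemma \ref{endo}, $q=3$ and $R\setminus Z$ contains no involution. But $q=3$ gives $r=2$, a contradiction.

So $R$ is non-abelian and $r$ is odd. Commutation gives a non-zero alternating form on $N$ which $G_1$ preserves up to scalars. It is non-degenerate, as $G_1$ is irreducible. Thus $n$ is even and $m\equiv1\pmod4$, so $G_1$ is a transitive linear group. By the list of such groups, $-1\in G_1$. (The groups $\SL(a,r^b)$ with $a\geq3$ odd preserve no such form. For subgroups of $\GaL(1,m)$, the $2$-part of $m-1$ exceeds that of $n$.)

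Let $z$ be the corresponding central involution of $L_e$. It centralises $R'\neq1$, and hence the cyclic $r$-group $Z$. As $|Z|$ is odd, $z$ inverts exactly one element in each coset of $Z$ in $R$. The inverted elements of $R\setminus Z$ form a proper non-empty subset which is closed under $L_e$ and inversion. This contradicts (\ref{conj}).
\end{proof}

\begin{proposition}\label{aff2}
The code $C$ is equivalent to the Nordstrom--Robinson code.
\end{proposition}

\begin{proof}
We have $q=2$ and $N\leq X_\z$. Suppose $r$ is odd. Over $\overline{\F}_2$, the module $E$ is the sum of the non-trivial characters of $N$. On these $G_1$ is transitive or, if $G$ is not $2$-transitive, has two orbits of equal length. Since $0\neq W\cap E\neq E$, the second case holds. Thus $m\equiv3\pmod4$ and
\[2^{(m-1)/2}\leq|V:W|<4|G|\leq2nm(m-1).\]
So $m=11$ or $19$. But $2$ is a primitive root modulo both, so $E$ is irreducible, a contradiction.

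Hence $r=2$ and $n\geq4$. Identify $V$ with the local ring $\F_2N$, whose radical is $E$. The powers of $E$ are the Reed--Muller codes. In particular $E^2$ is the extended Hamming code, $E/E^2\cong N$ and $E^2/E^3\cong\bigwedge^2N$.

Let $W'=\{v: vE\subseteq W\}$. This submodule contains $C$ by Lemma \ref{struct}(v), and properly contains $W$ because $N$ is a $2$-group. So $W'\neq C$, as a linear code $C$ equals $W$. Also $E\not\subseteq W'$, since $E^2$ has words of weight $4$. By Lemma \ref{struct}(vi), $W'=C\cup C_\rho$.

The submodule $\{v: vE\subseteq W'\}$ is larger still, so by the same lemma it contains $E$. Thus $E^2\subseteq W'\subsetneq E$, and $W'=E^2$ as $G$ is irreducible on $E/E^2$. This code has covering radius $2$ and minimum distance $4$, so $\rho=4$ and $C_2=E\setminus W'$. Therefore $\binom m2|C|=(m-1)|W'|$, which gives
\begin{equation}\label{prep}
|W'|=2^{n-1}|C|,\qquad |C_4|=(2^{n-1}-1)|C|.
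\end{equation}
If $n=4$ then $C$ is a code of length $16$ with $256$ words and $\delta\geq6$, so it is the Nordstrom--Robinson code \cite{Sno}.

Suppose $n\geq5$, and let $K\leq\GL(n,2)$ be the stabiliser of an entry in $X_\z$. It is a transitive linear group. Since $|C_4|$ divides $|X|=|C||X_\z|$, the number $2^{n-1}-1$ divides $|K|$. If $K\neq\GL(n,2)$, then $K$ lies in $\Sp(n,2)$ or in $\GaL(n/b,2^b)$ for some $b>1$. The case $b=n$ fails because $2^{n-1}-1$ does not divide $n(2^n-1)$. In the other cases $n$ is composite, so $2^{n-1}-1$ has a primitive prime divisor by Zsigmondy's theorem. This prime is at least $n$ and divides neither group order.

So $X_\z=G=\AGL(n,2)$ and $C=W$. Now $E^3\subseteq W\subsetneq E^2$ and $\bigwedge^2N$ is irreducible. Hence $|W':C|=2^{\binom n2}$, contrary to (\ref{prep}).
\end{proof}

\section{$G$ is of Almost Simple Type}\label{almost}

In this section Hypothesis \ref{hyp} holds and $T=\soc(G)$ is a non-abelian simple group. Let $S=L^{(\infty)}$ be the last term of the derived series of $L$. By Lemma \ref{struct}(iv), $S$ is quasisimple, centralises $Z$, and has $S/Z(S)=T$. If $X_\z$ induces a group containing $T$ on $M$, then $S\leq X_\z$.

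By Lemma \ref{struct}(ii) and (iii), $Z(S)$ is faithful on $Q_1$ and $S_1$ is transitive on $Q_1\setminus\{0\}$. Since $S_1$ acts on $Q_1$ as a subgroup of $\GaL(1,q)$, its derived subgroup acts as a cyclic group. In particular, $S_1''$ and $S_1^{(\infty)}$ act trivially on $Q_1$.

\subsection{Projective groups}
Here $T=\PSL(n,r)$ with $n\geq3$, and $M$ is the point set of $\PG(n-1,r)$.

\begin{lemma}\label{elations}
We have $S\leq X_\z$. For each hyperplane $\Pi$ there is a subgroup $U_\Pi\leq S$ which induces the group of elations with axis $\Pi$ and acts trivially on $Q_i$ for all $i\in\Pi$.
\end{lemma}

\begin{proof}
This is clear if $q=2$, so let $q\geq3$.

If $(n,r)=(3,2)$, then $q-1$ divides both $|S_1:S_1''|=6$ and $2|G_{1,2}|=8$. So $q=3$, and the sphere packing bound gives $\dim W\leq2$. Then $S$ acts trivially on $W$, contrary to Lemma \ref{struct}(iii).

If $(n,r)=(3,3)$, then $S=G$, the transvections in $S_1$ lie in $S_1'$, and $S_1/S_1''$ is non-abelian of order $6$. Suppose $S_1'$ is non-trivial on $Q_1$. Then $q=4$ and $S_1$ induces $\GL(2,2)$ on $Q_1$, so $Z=1$ and $V$ is self-dual. As $|V:W|<4|S|<2^{15}$, the module $V$ has a non-trivial irreducible quotient $Y$ of dimension at most $14$. The only such $\F_2S$-module has dimension $12$ and is self-dual. The composite $V\to Y\cong Y^*\to V$ contradicts Lemma \ref{endo}. So the transvections in $S_1$ act trivially on $Q_1$.

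In all other cases $T_1^{(\infty)}$ contains the transvections in $T_1$, and a Sylow subgroup of $T$ for the prime dividing $r$. Since $S_1^{(\infty)}\cap Z(S)=1$, Gasch\"utz's theorem shows that $|Z(S)|$ is prime to $r$. So $S$ is a quotient of $\SL(n,r)$, and the transvections in $S_1$ lie in $S_1^{(\infty)}$. Also $(n,r)\neq(4,2)$, for otherwise $S_1$ is perfect and $q=2$.

In each remaining case, Lemma \ref{incl} gives $S\leq X_\z$.
\end{proof}

\begin{lemma}\label{hyper}
Let $\alpha\in C$ and let $\Pi$ be a hyperplane. Then $\supp(\alpha)\setminus\Pi$ is empty, or consists of three collinear points, or has at least four points.
\end{lemma}

\begin{proof}
For $t\in U_\Pi$, the vector $\alpha^t-\alpha$ lies in $W$ by Lemma \ref{struct}(v), and vanishes on $\Pi$. If $\supp(\alpha)\setminus\Pi$ has one or two points, then this vector has weight at most $4$ and so is zero. Then $\supp(\alpha)$ is $U_\Pi$-invariant, which is impossible as $U_\Pi$ is transitive on the $r^{n-1}\geq4$ points outside $\Pi$.

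Suppose $\supp(\alpha)\setminus\Pi=\{P_1,P_2,P_3\}$ is not collinear. Choose $t\in U_\Pi$ with $P_1^t=P_2$. Then $t$ fixes the line $\ell=P_1P_2$. The codeword $\alpha^t-\alpha$ is non-zero at $P_3$, and its support is contained in $\ell\cup\{P_3,P_3^t\}$. A hyperplane containing $\ell$ but not $P_3$ now contradicts the first paragraph.
\end{proof}

\begin{proposition}\label{proj}
The code $C$ is equivalent to $\Her_n$ or to a code in Table \ref{codes}.
\end{proposition}

\begin{proof}
First, every codeword of weight $5$ has collinear support. If not, any two points of the support lie in a hyperplane not containing it. By Lemma \ref{hyper} the other three points are collinear, so all triples are collinear, which is absurd. It follows that every weight $3$ vector with non-collinear support lies in $C_3$.

Suppose a weight $3$ vector $\nu$ with support in a line $\ell$ also lies in $C_3$. As $X$ is transitive on $C_3$ and preserves collinearity, there is $\alpha\in C$ such that $\Diff(\alpha,\nu)$ is a non-collinear triple. Choose a hyperplane $\Pi$ containing $\ell$ but not this triple. Then $\supp(\alpha)\setminus\Pi$ is a non-empty subset of the triple, contrary to Lemma \ref{hyper}. So every such $\nu$ is at distance $2$ from a codeword of weight $5$, whose support lies in $\ell$.

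Let $D$ be the set of codewords with support in $\ell$, regarded as a code in $H(r+1,q)$. By transitivity on $C$, the last statement can be applied at each codeword. So any vertex of $H(r+1,q)$ at distance $3$ from a word of $D$ is at distance $2$ from another. Thus $D$ is perfect with minimum distance $5$. As $10$ is not a prime power, $r=4$ and $q=2$, and every line is a codeword. If $n=3$ then Theorem \ref{binaryknown}(b) applies, so let $n\geq4$.

An irreducible quotient of $V$ contains a non-zero vector fixed by the maximal parabolic subgroup $S_1$. By the Curtis--Richen theorem there are at most two such quotients, each occurring once. One is $V/E$. The other is $V/\Her_n$, which is absolutely irreducible by Steinberg's tensor product theorem. So $E$ and $\Her_n$ are the only maximal $S$-submodules of $V$.

The span of $C$ is not $V$, since otherwise Lemma \ref{struct}(v) would give $E\subseteq W$. It contains words of odd weight, so $C\subseteq\Her_n$. If $C\neq\Her_n$, then Lemma \ref{struct}(vi) gives $\Her_n=C\cup C_\rho$ with $\rho\geq2n\geq8$. But then $C$ is closed under adding words of $\Her_n$ of weight at most $7$, and Lemma \ref{gen} gives $C=\Her_n$ after all.
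\end{proof}

\subsection{Groups of Lie rank one}
Here $T$ is $\PSL(2,r)$ with $r\geq5$, $\PSU(3,r)$ with $r\geq3$, $\Sz(r)$ with $r\geq8$, or $\Ree(r)$ with $r\geq27$, in its natural action. So $q\geq3$ by Hypothesis \ref{hyp}, and $S\leq X_\z$ by Lemma \ref{incl}.

Let $R$ be the normal Sylow subgroup of $S_1$ for the prime dividing $r$. We have $R\cap Z(S)\leq R'$, since $S$ is perfect. Also $R/R'$ is a non-trivial irreducible module for $S_1$, of order $r^2$ in the unitary case and $r$ otherwise. Hence $R\leq S_1'$, and $R$ acts on $Q_1$ as a cyclic group. In particular $R\cap Z(S)=1$. If this action were non-trivial, then $T=\PSL(2,r)$ with $r$ a prime dividing $q-1$. This is impossible, because $q-1$ divides $2|G_{1,2}|$ and hence $2(r-1)$.

Thus $R$ is trivial on $Q_1$ and regular on $M\setminus\{1\}$, and $S$ is a quotient of $\SL(2,r)$, $\SU(3,r)$, $\Sz(r)$ or $\Ree(r)$. The group $S_1/R$ is cyclic. So, as an $S$-module, $V$ is induced from a surjective character $\chi\colon S_1\to\F_q^*$.

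\begin{proposition}\label{cross}
If $p$ does not divide $r$, then $C$ is equivalent to $\Gol_{12}$.
\end{proposition}

\begin{proof}
Write $Y^R$ for the fixed space of $R$ in a submodule $Y$. Averaging over $R$ shows that $Y^R$ projects onto $Q_1$ whenever $Y\neq0$. We have $V^R=Q_1\oplus Q'$, where $Q'$ consists of the fixed vectors vanishing in entry $1$. Here $Q'\cong Q_2$ is irreducible for $S_{1,2}$. As $Q_1\not\subseteq W$, it follows that $W^R\cap Q'=0$. So the projection $W^R\to Q_1$ is an $L_1$-isomorphism.

By Frobenius reciprocity, its inverse extends to an $L$-homomorphism $\phi\colon V\to W$. By Lemma \ref{endo}(i), $q=3$. The matrix of $\phi$ is $I+A$, where $A$ has zero diagonal and, by $2$-transitivity, all other entries $\pm1$. Lemma \ref{endo}(ii), applied to $A+A^T$ and $AA^T$, gives $A^T=-A$ and $A^2=-(m-1)I$. As $\phi$ is singular, $A^2=I$ and $3$ divides $m$.

So $V$ is the direct sum of the images of $I+A$ and $I-A$. Both are self-orthogonal, and hence self-dual. The first lies in $W$. The second meets $W$ trivially, since otherwise $|W^R|>3$. Thus $W$ is a self-dual ternary code, so $4$ divides $m$ and all weights in $W$ are multiples of $3$. Now $12$ divides $m$, and
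\[3^{m/2}<8|G|\leq8m^3\log_2m\]
forces $m=12$. So $W$ is a $[12,6,6]$ code, equivalent to $\Gol_{12}$. It has covering radius $3$, whence $C=W$.
\end{proof}

\begin{proposition}\label{defining}
If $p$ divides $r$, then $C$ is equivalent to the code in line $18$ of Table \ref{codes}.
\end{proposition}

\begin{proof}
As $\chi\neq1$, Frobenius reciprocity and the Curtis--Richen theorem show that the module induced from $\chi$ over $\overline{\F}_p$ has an irreducible head. Distinct Galois conjugates of $\chi$ give non-isomorphic heads. So $V$ has a unique maximal $\F_pS$-submodule $W_0$. It is $L$-invariant, and $V/W_0$ is an absolutely irreducible $\F_qS$-module realised over no smaller field. Let $k$ be its dimension.

By Lemma \ref{struct}(iii) and (v), the span of $C$ is a proper $S$-submodule. Thus $C\subseteq W_0$, and Lemma \ref{struct}(vi) applies to $W_0$. Also
\begin{equation}\label{size}
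q^k<4(q-1)|G|.
\end{equation}

\emph{Step 1: the possible modules.} We have $r=q^e$ for some $e$, or else $T$ is unitary and $r^2=q^e$ with $e$ odd. By Steinberg's tensor product theorem (see \cite[5.4.6, 5.4.7]{KL}), $k=k_0^e$, where $k_0$ is the dimension of a non-trivial irreducible module. That module is self-dual if $T$ is unitary and $r=q^e$. Table \ref{rankone} lists the possible $k_0$, an upper bound for $|G|$, and the resulting restrictions from (\ref{size}).

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline\hline
$T$&$k_0$&$|G|<$&Consequence of (\ref{size})\\
\hline
$\PSL(2,r)$&$\geq2$&$de\,q^{3e}$&$e=1$, or $k_0=2$ and $e\in\{2,3\}$\\
$\Sz(r)$&$4$ or $\geq16$&$de\,q^{5e}$&$e=1$, $k=4$\\
$\Ree(r)$&$7$ or $\geq27$&$de\,q^{7e}$&$e=1$, $k=7$\\
$\PSU(3,r)$, $r^2=q^e$&$3$ or $\geq6$&$de\,q^{4e}$&$e=1$, $k=3$\\
$\PSU(3,r)$, $r=q^e$&$7$, $8$ or $\geq19$&$2de\,q^{8e}$&$e=1$, $k\in\{7,8\}$\\
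\hline
\end{tabular}
\caption{Rank one groups in defining characteristic}\label{rankone}
\end{table}

\emph{Step 2: if $T=\PSL(2,q)$ then $k=2$.} Write $\chi(t)=t^j$, with $0<j<q-1$ and $j$ prime to $q-1$. The dual of $V$ is the space of homogeneous functions of degree $j$ on $\F_q^2\setminus\{0\}$, and $W_0^\perp$ is spanned by the powers $\ell^j$ of linear forms. The non-zero scalar multiples of these powers are the non-zero vectors of $W_0^\perp$ fixed by some Sylow $p$-subgroup of $S$. So they are permuted by $L$.

Let $\rho_0$ be the covering radius of $W_0$. By Lemma \ref{struct}(vi) and Brauer's lemma, $L$ has $\rho_0$ orbits on the non-zero words of $W_0^\perp$. By Delsarte's bound \cite{Del}, these words have at least $\rho_0$ different weights. So words of equal weight lie in the same orbit.

Both $x^j$ and $x^j-y^j$ vanish at exactly one point of the projective line. Hence $x^j-y^j$ is a multiple of some $\ell^j$, and necessarily equals $(x-y)^j$. As $j<q$, this is an identity of polynomials. So $j$ is a power of $p$, and $k=2$.

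\emph{Step 3: $T\neq\PSL(2,q^3)$.} Suppose otherwise. Up to a field automorphism, $V/W_0$ is an $\F_q$-form of $Y\otimes Y^{(q)}\otimes Y^{(q^2)}$, where $Y=\F_r^2$. The image of $\Omega$ consists of the non-zero $\F_q$-multiples of the tensors $v\otimes v^{(q)}\otimes v^{(q^2)}$ with $v\neq0$. Each element of $L$ acts as a scalar times a map induced by $\GaL(2,r)$. Thus $L$ preserves tensor rank over $\overline{\F}_p$.

The symmetric tensors with coordinates in $\F_q$ form a $4$-dimensional subspace of $V/W_0$. It has a basis $v_1^{\otimes3},\ldots,v_4^{\otimes3}$, for any pairwise independent $v_i\in\F_q^2$. Let $\Pi$ be the span of the first three. Choose $u\in\F_{q^2}^2$ not proportional to a vector over $\F_q$. Comparing dimensions, $\Pi$ contains non-zero tensors
\begin{align*}
\tau&=\lambda u^{\otimes3}+\lambda^q(u^{(q)})^{\otimes3},\\
\tau'&=a\,v_4^{\otimes3}+b\,(v_1\otimes v_4\otimes v_4+v_4\otimes v_1\otimes v_4+v_4\otimes v_4\otimes v_1),
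\end{align*}
with $\lambda\in\F_{q^2}$ and $a,b\in\F_q$. Here $b\neq0$.

Contracting in the first factor turns each tensor into a pencil of $2\times2$ matrices. For $\tau'$ the pencil has only one point of rank $1$, so $\tau'$ has rank $3$. For $\tau$ it has exactly two, given by $u$ and $u^{(q)}$, and these are not defined over $\F_r$. So $\tau$ has rank $2$, but is not the image of a vector of weight at most $2$. Thus $\tau$ and $\tau'$ are cosets of minimum weight $3$ in different $L$-orbits, contrary to Lemma \ref{struct}(vi).

\emph{Step 4: counting.} We are left with
\[(m,k)=(q+1,2),\quad(q^2+1,4),\quad(q^{3/2}+1,3),\quad(q^3+1,7),\quad(q^3+1,8).\]
In each case $W_0$ has minimum distance at most $4$. Except in the last row of Table \ref{rankone}, this follows from $q^k\leq\binom m2(q-1)^2$. In the last row, $V/W_0$ is the non-trivial composition factor of the adjoint module, and $\Omega$ maps to the multiples of the matrices $v\bar v^T$ with $v$ isotropic. For the $q+1\geq4$ isotropic points on a non-degenerate line, these matrices lie in a $3$-dimensional space, so any four are dependent.

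Hence $W_0=C\cup C_\rho$ with $\rho\in\{3,4\}$. If $\rho=3$, then $W_0$ is perfect with minimum distance $3$, so $q^k=1+m(q-1)$ and $(m,k)=(q+1,2)$. From $|C_1|+|C_2|=m(q-1)|W_0|$ we get $|W_0|=(1+\binom q2)|C|$. This is impossible, as $1+\binom q2$ is prime to $p$.

So $\rho=4$, and $C_2$ is the set of vertices at distance $2$ from $W_0$. Therefore
\begin{equation}\label{count}
\tbinom m2(q-1)^2\,|C|=\bigl(q^k-1-m(q-1)\bigr)|W_0|.
\end{equation}
This excludes $k=2$. As $|W_0|$ is a power of $p$, it also shows that $m(q-1)^2$ divides $2(q^k-1-m(q-1))$. For $k=7,8$ this fails modulo $m$. For $k=3$ it says that $(r^2-1)^2$ divides $2r^2(r-1)$, which is false. For $k=4$ it says that $q-1$ divides $2q$.

Thus $q=3$ and $T=\PSL(2,9)$, the code $W_0$ is a $[10,6,4]$ code, and $|C|=3^5$ by (\ref{count}). Since $L/S$ is a $2$-group, Lemma \ref{struct}(i) gives $C=W$. Append to each word of $W_0$ its value under a linear functional with kernel $C$. The result is an $[11,6,5]$ code, so it is equivalent to $\Gol_{11}$, and $C$ is obtained by shortening it.
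\end{proof}

\subsection{The remaining groups}
Here $T$ is $A_m$, $\Sp(2n,2)$ with $n\geq3$, a Mathieu group, $HS$, $Co_3$, or one of $\PSL(2,11)$, $A_7$, $\Ree(3)'$ with $m=11$, $15$, $28$ respectively.

\begin{proposition}\label{rest}
We have $q=3$, and $C$ is equivalent to a code in lines $14$--$17$ of Table \ref{codes}.
\end{proposition}

\begin{proof}
Suppose first that $q=2$. Then $X_\z=G=\Sp(2n,2)$, $C=W$ and $m=2^{2n-1}\pm2^{n-1}$. All irreducible $\F_2G$-modules are self-dual, so a minimal submodule of $C^\perp$ is the image of an endomorphism of $V$. By $2$-transitivity the non-zero endomorphisms are $I$, the all-one matrix $J$, and $I+J$. The last is invertible since $m$ is even. So $\one\in C^\perp$, and hence $\delta\geq6$.

Identify $M$ with the zeros of a quadratic form on $\F_2^{2n}$. The triples $\{a,b,c\}$ fall into two $G$-invariant classes, according to the value of $(a,b)+(b,c)+(c,a)$. Each pair lies in $\beta_1=2^{2n-2}$ triples of one class and in $\beta_2=m-2-\beta_1\equiv2\pmod4$ of the other. For $\nu\in C_3$, let $\mu_i$ be the number of codewords $\alpha$ with $\Diff(\alpha,\nu)$ in class $i$. This is independent of $\nu$, and double counting gives $\mu_1/\mu_2=\beta_1/\beta_2$. As $\gcd(\beta_1,\beta_2)=2$, we obtain $\mu_1+\mu_2\geq(m-2)/2>m/3$. But the triples $\Diff(\alpha,\nu)$ are pairwise disjoint because $\delta\geq6$, a contradiction.

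So $q\geq3$. If $T=\Ree(3)'$, then $q-1$ divides $|S_1|=18$ and $2|G_{1,2}|=4$, so $q=3$. Otherwise $T_1'$ is non-abelian simple of index at most $2$ in $T_1$. As $S_1^{(\infty)}$ is trivial on $Q_1$, the extension $S$ splits over $T_1'$, and $q-1$ divides $|Z(S)|\,|T_1:T_1'|$. A non-trivial covering group splits over $T_1'$ only when $(S,m)$ is $(3.A_6,6)$, $(3.A_7,15)$, $(2.M_{12},12)$ or $(2.HS,176)$; see \cite{Atlas}. This leaves the following cases.

\emph{Case $S\in\{\Sp(2n,2),Co_3,\Ree(3)'\}$, $q=3$.} Here $L=Z\times G$, and $G_{1,2}$ acts on $Q_1$ and $Q_2$ by sign characters which are conjugate in $G$. These characters are equal. For $\Sp(2n,2)$ both are $g\mapsto(-1)^{\rank(g-1)}$. In the other cases $G_{1,2}$ is $\PSU(4,3).2$ or has order $2$, so it has only one non-trivial sign character. Since $G$ contains involutions, this contradicts Lemma \ref{endo}(i).

\emph{Case $T=HS$, $q\in\{3,5\}$.} The group $S$ is non-trivial on $V/W$, and a non-trivial projective representation of $HS$ has degree at least $20$. So $|V:W|\geq3^{20}>16|HS|\geq4|L|$, a contradiction.

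\emph{Case $S\in\{3.A_6,3.A_7\}$, $q=4$.} Here $W$ is an $\F_4S$-module on which $Z(S)$ acts as the scalars. If $m=6$, then $\dim W\leq2$ by the Singleton bound, but $3.A_6$ is not a subgroup of $\GL(2,4)$. If $m=15$, then $V$ is irreducible, because the faithful irreducible representations of $3.A_7$ in characteristic $2$ have degrees $6$, $15$ and $24$. Both are contradictions.

\emph{Case $(S,m)=(2.M_{12},12)$, $q=3$.} After sign changes, an element of order $11$ in $S$ is a permutation matrix. Puncturing $W$ at its fixed entry gives a cyclic code with minimum distance at least $4$, and so of dimension at most $6$. As $S$ has no faithful representation of smaller degree, the dimension is $6$ and the punctured code is $\Gol_{11}$. By transitivity $W$ has minimum distance $6$. So $W$ is $\Gol_{12}$, and $C=W$ as before.

\emph{Case $(S,m)=(M_{11},11)$, $q=3$.} In the same way, $W$ is a cyclic code, and $\dim W>1$ by Lemma \ref{struct}(iii). So $W$ is $\Gol_{11}$ or $\Gol_{11}^\perp$. In the first case $W$ is perfect and $C=W$. In the second, $|L:X_\z|\leq3$ by the sphere packing bound. So $S\leq X_\z$, and $C$ is a union of at most two cosets of $W$. By Lemma \ref{struct}(v) these cosets are fixed by the cyclic shift, so they lie in $W+\langle\one\rangle=\Gol_{11}$. Hence $C$ is equivalent to the code in line 16 or 17.
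\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $C$ be completely transitive with $|C|\geq2$ and $\delta\geq5$, and suppose it is not equivalent to any of the listed codes. By Theorem \ref{alphabet}(c) and Proposition \ref{binred}, Hypothesis \ref{hyp} holds. The $2$-homogeneous group $G$ is not of affine type, by Propositions \ref{affq} and \ref{aff2}. So it is almost simple, and its socle falls under one of the three subsections of Section \ref{almost}. Propositions \ref{proj}, \ref{cross}, \ref{defining} and \ref{rest} give a contradiction in each case.

Conversely, the repetition codes are completely transitive by \cite{GGP}, and the codes $\Her_n$ by Example \ref{exher}. Lines 1, 2 and 4--13 of Table \ref{codes} are covered by Theorem \ref{binaryknown}(b), line 3 by \cite{GP}, lines 14 and 15 by \cite{GiuP}, and lines 16--18 by Example \ref{exter}. Complete transitivity is preserved by equivalence, so the theorem is proved. Corollary \ref{cor} follows by inspecting the list. \qed

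\end{document}
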